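# The algebraic Yuzvinski formula by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic entropy of an endomorphism of $\mathbb Q^N$ is the logarithmic Mahler measure of its primitive characteristic polynomial. We give a proof of about one page. Both inequalities come from a single division with remainder in $\mathbb Z[X]/(X^n-2)$. The same argument gives explicit finite sets that attain the entropy, and determines the size of their trajectories up to a polynomial factor.

## 1. Introduction

Let $\phi$ be an endomorphism of $\mathbb Q^N$. For a finite set $F\subset\mathbb Q^N$ containing $0$, put
$$T_n(\phi,F)=F+\phi F+\dots+\phi^{n-1}F,\qquad H(\phi,F)=\limsup_{n\to\infty}\frac{\log|T_n(\phi,F)|}{n}.$$
The *algebraic entropy* of $\phi$ is $h_A(\phi)=\sup_F H(\phi,F)$.

The *Mahler measure* of $f=s\prod_i(X-\lambda_i)$ is $M(f)=|s|\prod_i\max(1,|\lambda_i|)$. Let $p_\phi\in\mathbb Z[X]$ be the monic characteristic polynomial of $\phi$ multiplied by the least common denominator of its coefficients. This polynomial is primitive.

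**Theorem 1 (Algebraic Yuzvinski Formula [GV]).** *For every endomorphism $\phi$ of $\mathbb Q^N$,*
$$h_A(\phi)=\log M(p_\phi).$$

Giordano Bruno and Virili also state a refinement [GV, Theorem 5.4]: the supremum is attained at
$$E_m=\tfrac1m\{-m,\dots,m\}^N$$
for all $m$ in an explicit set $\mathcal N_1(\phi)$. We prove a stronger form of this. Throughout, $\|\cdot\|$ denotes the maximum norm of a vector and the induced norm of a matrix, which is its largest absolute row sum.

**Theorem 2.** *Let $A$ be the matrix of $\phi$, and let $b$ be the least common denominator of its entries. For every positive integer $m\ge\lfloor b(\|A\|+1)/2\rfloor$ there is a constant $C$ such that*
$$M(p_\phi)^n\le |T_n(\phi,E_m)|\le C\,n^{N^2}M(p_\phi)^n\qquad\text{for all }n\ge1.$$
*In particular, $H(\phi,E_m)=h_A(\phi)$.*

### Previous proofs

I know of two earlier routes to Theorem 1.

* **Duality.** For automorphisms, Peters [P] identifies algebraic entropy with the topological entropy of the dual map. The latter was computed by Yuzvinskii [Y], and again by Lind and Ward [LW] using adeles. Far-reaching extensions are due to Lind, Schmidt and Ward [LSW] and to Li and Thom [LT].
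* **Local fields.** The direct proof in [GV] computes an entropy defined by Haar measure on $\mathbb R^N$ and on each $\mathbb Q_p^N$. It then proves a local-to-global formula by simultaneous approximation, and decomposes the Mahler measure into local terms.

Parts of the theorem have separate direct proofs. These include the case of integer matrices [V] and the case of zero entropy [DGZ]. Breuillard and Varjú [BV, Lemma 16] prove the upper bound for sums $\sum\pm\lambda^j$, with $\lambda$ algebraic, by counting.

### What is new

The contributions of this note are the proof of Theorem 1 and the quantitative statement in Theorem 2. The proof of Theorem 1 is contained in Sections 2 and 3. It uses three textbook facts:

1. **Rational canonical form.** A finite-dimensional rational vector space with an endomorphism is a direct sum of cyclic $\mathbb Q[X]$-modules.
2. **Gauss's lemma.** A product of primitive polynomials is primitive. Hence $f\mathbb Q[X]\cap\mathbb Z[X]=f\mathbb Z[X]$ for primitive $f$.
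3. **The index formula.** If $U$ is a nonsingular integer $n\times n$ matrix, then $|\mathbb Z^n/U\mathbb Z^n|=|\det U|$.

It needs no $p$-adic numbers, measures, duality or earlier results about entropy. Non-monic polynomials, repeated roots, zero roots and roots on the unit circle are all covered by the same argument. The local entropy formulas of [GV] are bypassed, and we do not reprove them.

The method has two precedents. The first is the classical count of periodic points by the circulant determinant $|s|^n\prod|\lambda_i^n-1|$ (see [EW]). When roots lie on the unit circle, controlling this product calls for Gelfond's Diophantine estimate (see [LT, §3.1]). The second is Li's idea [L] of perturbing a truncated multiplication matrix to an invertible one and comparing entropy with its determinant.

Our observation is that replacing $X^n-1$ by $X^n-2$ removes the small denominators. The resulting integer matrix has an explicit determinant, bounded norm, and an inverse of polynomially bounded norm. To my knowledge, this has not been used before to prove the formula.

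## 2. Counting polynomials modulo $f$

Let $f=s\prod_{i=1}^d(X-\lambda_i)\in\mathbb Z[X]$ have degree $d\ge1$, and let $L(f)$ be the sum of the absolute values of its coefficients. Let $t_n(f,k)$ be the number of classes in $\mathbb Z[X]/(f)$ represented by polynomials of degree less than $n$ with coefficients in $\{-k,\dots,k\}$.

**Proposition.** *For every integer $k\ge L(f)$ and all large $n$,*
$$2^{-d}M(f)^n\le t_n(f,k)\le 3^d\bigl(2k(4n)^d+1\bigr)^dM(f)^n.$$

*Proof.* Take $n>d$ so large that $|\lambda_i|^n\ge4$ whenever $|\lambda_i|>1$. Then every root $\lambda$ of $f$ satisfies
$$\tfrac12\max(1,|\lambda|)^n\le|\lambda^n-2|\le3\max(1,|\lambda|)^n.\tag{1}$$

Identify $\mathbb Z^n$ with the integer polynomials of degree less than $n$. Let $S$ be multiplication by $X$ modulo $X^n-2$:
$$S(x_0,\dots,x_{n-1})=(2x_{n-1},x_0,\dots,x_{n-2}).$$
It has characteristic polynomial $X^n-2$, and $\|S^j\|\le2$ for $0\le j<n$.

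The integer matrix $U=f(S)=s\prod_i(S-\lambda_i)$ is multiplication by $f$ modulo $X^n-2$. Since $|\det U|=|s|^n\prod_i|\lambda_i^n-2|$, inequality (1) gives
$$2^{-d}M(f)^n\le|\det U|\le3^dM(f)^n.\tag{2}$$
Also by (1), for each root $\lambda$ the matrix
$$(S-\lambda)^{-1}=\frac1{2-\lambda^n}\sum_{j=0}^{n-1}\lambda^{n-1-j}S^j$$
has norm at most $4n$. Using $\|S^j\|\le 2$ and $|s|\ge1$, we obtain
$$\|U\|\le2L(f),\qquad\|U^{-1}\|\le(4n)^d.\tag{3}$$

Now divide by $U$ with remainder. Given $g\in\mathbb Z^n$, rounding the coordinates of $U^{-1}g$ to the nearest integers gives a unique decomposition
$$g=Uq+r,\qquad q\in\mathbb Z^n,\qquad r\in R:=\mathbb Z^n\cap U\bigl[-\tfrac12,\tfrac12\bigr)^n.$$
Thus $R$ is a set of representatives for $\mathbb Z^n/U\mathbb Z^n=\mathbb Z[X]/(f,X^n-2)$, and $|R|=|\det U|$.

*Lower bound.* By (3), the elements of $R$ have norm at most $L(f)\le k$. They are distinct modulo $(f,X^n-2)$, hence distinct modulo $f$. So
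$$t_n(f,k)\ge|\det U|.$$

*Upper bound.* If $\|g\|\le k$, then by (3) the coordinates of $U^{-1}g$, and therefore those of $q$, are bounded by the integer $k(4n)^d$. For $j<n-d$ no reduction modulo $X^n-2$ occurs in $UX^j$, so $UX^j=fX^j$ is a multiple of $f$. The class of $g$ modulo $f$ is therefore determined by $r$ and the last $d$ coordinates of $q$. So
$$t_n(f,k)\le|\det U|\,\bigl(2k(4n)^d+1\bigr)^d.$$

Both claims now follow from (2). ∎

## 3. Proof of Theorem 1

By the rational canonical form, we may identify $\mathbb Q^N$ with $\bigoplus_{i=1}^{\nu}\mathbb Q[X]/(f_i)$, with $\phi$ acting as multiplication by $X$. Take each $f_i\in\mathbb Z[X]$ nonconstant and primitive, with positive leading coefficient. By Gauss's lemma, $p_\phi=\prod_i f_i$, and
$$G_0=\bigoplus_{i=1}^\nu\mathbb Z[X]/(f_i)$$
is a subgroup of $\mathbb Q^N$.

For an integer $k\ge\max_iL(f_i)$, let $F_k=\{-k,\dots,k\}^\nu\subset G_0$, a set of tuples of constant polynomials. Then $|T_n(\phi,F_k)|=\prod_it_n(f_i,k)$, and the Proposition gives
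$$H(\phi,F_k)=\sum_i\log M(f_i)=\log M(p_\phi).$$

Now let $F\subset\mathbb Q^N$ be any finite set containing $0$. Clearing denominators, we find positive integers $c$, $\ell$ and $k\ge\max_iL(f_i)$ with $cF\subset T_\ell(\phi,F_k)$. Then
$$c\,T_n(\phi,F)\subset T_{n+\ell}(\phi,F_{\ell k}),$$
because each power of $X$ receives a contribution from at most $\ell$ of the $n$ summands. Since $\sum_i(\deg f_i)^2\le N^2$, the Proposition gives a constant $C=C(\phi,F)$ with
$$|T_n(\phi,F)|\le C\,n^{N^2}M(p_\phi)^n\qquad\text{for all }n\ge1.\tag{4}$$
Hence $H(\phi,F)\le\log M(p_\phi)$, with equality for $F=F_k$. ∎

## 4. Proof of Theorem 2

The upper bound is (4). For the lower bound we repeat the rounding argument in the standard coordinates of $\mathbb Q^N$. Put
$$M=M(p_\phi),\qquad B=\{-m,\dots,m\}^N,\qquad a_n=|T_n(\phi,B)|=|T_n(\phi,E_m)|,$$
and let $G=\sum_{j\ge0}A^j\mathbb Z^N$. In Steps 1 and 2, take $n$ so large that the proof of the Proposition applies to every $f_i$. Then $\psi=A^n-2$ is nonsingular, by (1).

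**Step 1: $[G:\psi G]\ge2^{-N}M^n$.**

By (2), the group $G_0/\psi G_0=\bigoplus_i\mathbb Z[X]/(f_i,X^n-2)$ is finite, of order at least $2^{-N}M^n$. We show that $G/\psi G$ has the same order.

Both $G$ and $G_0$ are finitely generated $\mathbb Z[X]$-modules that span $\mathbb Q^N$. So there are positive integers $c,c'$ with $c'G_0\subset G'\subset G_0$, where $G'=cG$. Any finite subset of $G_0$ generates a free abelian group of rank at most $N$, and so meets at most $(c')^N$ cosets of $c'G_0$. Hence $[G_0:G']$ is finite.

Computing $[G_0:\psi G']$ in two ways gives
$$[G_0:G']\,[G':\psi G']=[G_0:\psi G_0]\,[\psi G_0:\psi G'].$$
The first and last factors are equal because $\psi$ is injective. Therefore $[G:\psi G]=[G':\psi G']=[G_0:\psi G_0]$.

**Step 2: $[G:\psi G]\le C_0a_n$, with $C_0$ independent of $n$.**

For $x=(x_0,\dots,x_{n-1})\in(\mathbb Q^N)^n$, define
$$\pi(x)=\sum_{j=0}^{n-1}A^jx_j,\qquad (Vx)_j=b(x_{j-1}-Ax_j),\quad\text{where }x_{-1}:=2x_{n-1}.$$
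Then $V$ is an integer matrix, and telescoping gives
$$\pi(Vx)=-b\,\psi x_{n-1}.\tag{5}$$
If $Vx=0$, then $x_{n-1}=0$ by (5), and the relations $x_{j-1}=Ax_j$ give $x=0$. So $V$ is nonsingular.

Since $A^n$ acts as $2$ on $G/\psi G$, every class of $G/\psi G$ contains some $\pi(g)$ with $g\in(\mathbb Z^N)^n$. Rounding $V^{-1}g$, write $g=Vq+r$, where $q$ and $r$ are integral and $\|V^{-1}r\|\le\frac12$. By (5), $\pi(r)$ lies in the same class as $\pi(g)$. The definition of $V$ gives
$$\|r_0\|\le\tfrac b2(\|A\|+2),\qquad\|r_j\|\le\tfrac b2(\|A\|+1)\quad(j\ge1).$$
As the $r_j$ are integral, $r_j\in B$ for $j\ge1$. Thus $\pi(r)\in r_0+T_n(\phi,B)$. The number of possible $r_0$ is at most a constant $C_0$, which proves Step 2.

**Step 3: removing the constant.**

Fix any $n\ge1$. Splitting a sum into $\ell$ blocks of length $n$ shows that $a_{n\ell}\le a_n^\ell$. For large $\ell$, Steps 1 and 2 therefore give
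$$a_n^\ell\ge a_{n\ell}\ge C_0^{-1}2^{-N}M^{n\ell}.$$
Taking $\ell$-th roots and letting $\ell\to\infty$ yields $a_n\ge M^n$. ∎

**Remark 1.** Theorem 2 contains [GV, Theorem 5.4]. Every $m\in\mathcal N_1(\phi)$ has the form $c\prod_{p\mid b}\|A\|_p$, where $c\ge\|A\|+1$ and $\|A\|_p=\max_i\sum_j|A_{ij}|_p$. Each $\|A\|_p$ is at least the largest power of the prime $p$ dividing $b$. Hence $m\ge b(\|A\|+1)$.

**Remark 2.** The threshold in Theorem 2 cannot be lowered in general. For multiplication by an even integer $2u\ge4$ on $\mathbb Q$, the threshold is $u$. For $1\le m<u$ we have $H(\phi,E_m)\le\log(2m+1)<\log(2u)=h_A(\phi)$.
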